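\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{itheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand\V{{\mathbb V}}
\newcommand\E{{\mathbb E}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\fX{{\mathfrak X}}
\newcommand\cB{{\mathcal B}}
\newcommand\cJ{{\mathcal J}}
\newcommand\cR{{\mathcal R}}
\newcommand\cX{{\mathcal X}}
\newcommand\invq{/\!\!/}
\newcommand\Gl{{\rm Gl}}
\newcommand\Sl{{\rm Sl}}
\newcommand\BG{{\rm B}G_m}
\newcommand\cl{{\rm cl}}
\let\lan\langle
\let\ran\rangle

\title{Chow rings of quotients of affine spaces for arbitrary characters}
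\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The subject of this article is the intersection theory of the invariant
quotients $\V\invq_\chi G$. Here $G$ is a connected reductive group
acting linearly on an affine space $\V$ over an algebraically closed
field $K$, and $\chi$ is a character of $G$. Extending a theorem of
Ellingsrud and Str\o mme \cite{es}, Halic \cite[theorem 4.2]{ha}
expressed the rational Chow ring of the quotient through the weights of
$\V$, under the hypothesis that all semi-stable points are properly
stable. This leaves out the characters lying on a wall, among them the
trivial one, whose quotient is the spectrum of the ring of invariants.
For many representations, such as the binary forms of even degree, it
leaves out every non-empty quotient. We remove the hypothesis, in all
characteristics.

The quotient need no longer be an orbifold, so the Chow ring $A^*$ of
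Fulton and MacPherson \cite[chapter 17]{fu} and the Chow groups $A_*$
must be computed separately. Coefficients are rational throughout. Let
$T\subset G$ be a maximal torus with Weyl group $W$, let $S$ be the
symmetric algebra of the character space $\cX^*(T)_\Q$, and let
$\{\eta_a\}$ be the weights of $\V$, listed with multiplicities. To a
one-parameter subgroup $\lambda\in\cX_*(T)$ we attach the derivation
$\partial_\lambda$ of $S$ given by
$\partial_\lambda\eta=\lan\eta,\lambda\ran$, the product
$\Delta_\lambda$ of the positive roots orthogonal to $\lambda$, and the
ideal
$$
I_\lambda:=\Bigl\lan\
\prod_{\lan\eta_a,\lambda\ran=0,\ \lan\eta_a,\mu\ran<0}\eta_a
\ \ ;\ \ \mu\in\cX_*(T),\ \lan\chi,\mu\ran<0\Bigr\ran\subset S.
$$

\begin{itheorem}
For every character $\chi$ there is an isomorphism of graded rings
$$
A^*\bigl(\V\invq_\chi G\bigr)\cong
\frac{\bigl\{f\in S^W\mid \Delta_\lambda\cdot\partial_\lambda f\in
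I_\lambda\text{ for all }\lambda\in\cX_*(T)\bigr\}}
{\bigl\{f\in S^W\mid\Delta_0\cdot f\in I_0\bigr\}}.
$$
\end{itheorem}

If semi-stable points are properly stable, the numerator is all of
$S^W$, and one recovers Halic's formula. In general, $S^W$ modulo the
denominator is known to be the equivariant Chow ring of the semi-stable
locus (see \cite[remark 4.6]{ha}, and \cite{fr} for quivers). The
problem is to decide which equivariant classes come from the quotient.
We solve it for all good quotients.

\begin{itheorem}
Let a reductive group $G$ act on a possibly singular scheme $X$, with
good quotient $Y$. Then $A^*(Y)\to A^*_G(X)$ is injective. A class lies
in the image if and only if, for every one-parameter subgroup $\lambda$,
its restriction to the fixed locus $X^\lambda$ is independent of the
equivariant parameter of $\lambda$.
\end{itheorem}

The condition is made precise in lemma \ref{lm:basic}. It resembles
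Kempf's descent lemma for vector bundles
\cite[th\'eor\`eme 2.3]{dn}. For proper actions it is empty, and the
theorem is due to Edidin and Graham \cite[theorem 4]{eg}.

The closest earlier work is that of Edidin and Satriano \cite{esa}. For
a smooth, properly stable stack with a good moduli space, they prove the
injectivity and show that the image lies in the span of the
`topologically strong' cycles. They determine the image in special
cases (quotient singularities, and classes of divisors, curves and
points), and propose a conjectural description in general. Our
description is not in terms of cycles, and we make no claim about that
conjecture. Their stacks need not be global quotients. On the other
hand, we assume neither smoothness, nor the existence of stable points,
nor linear reductivity of the stabilizers.

The last part of the article deals with the Chow groups and the cycle
map.

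\begin{itheorem}
Let $\chi$ be any character, and $Y=\V\invq_\chi G$. If $Y$ is
projective, $A_k(Y)$ is dual to $A^k(Y)$. In general
$Y=\bar Y\setminus Y_\infty$ for two explicit projective quotients of
affine spaces, and $A_k(Y)$ is dual to the kernel of
$A^k(\bar Y)\to A^k(Y_\infty)$. Over $\C$, the cycle map identifies
$A_*(Y)$ with the lowest weight part of the Borel--Moore homology of
$Y$.
\end{itheorem}

Together with the first theorem, this computes the Chow groups from the
weights, also for ${\rm Spec\,}K[\V]^G$. It extends the comparison with
cohomology in \cite[theorem 5.1]{ha}. For toric varieties, the duality
is due to Fulton, MacPherson, Sottile and Sturmfels \cite{fmss} and
leads to the Minkowski weights of \cite{fs}, while the assertion on the
cycle map is due to Totaro \cite{to}.


\section{Stabilizers for actions of reductive groups}\label{sct:stab}

Schemes are separated and of finite type over $K$, and varieties are
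integral. A \emph{good quotient} for the action of a reductive group $G$
on $X$ is an invariant affine morphism $\pi:X\to Y$ with
$\mathcal O_Y=(\pi_*\mathcal O_X)^G$. Such a morphism is surjective,
sends closed invariant subsets to closed subsets, and has exactly one
closed orbit in each geometric fibre. We also write $\pi$ for the
induced morphism from the stack $\fX:=[X/G]$ to $Y$.

For a one-parameter subgroup (1-PS) $\lambda$, we denote by $G_\lambda$
its centralizer, and by $P(\lambda)$ the parabolic subgroup of those $g$
for which $\lim_{s\to0}\lambda(s)g\lambda(s)^{-1}$ exists. In this
section $G$ is connected, and $B\supset T$ is a Borel subgroup. We begin
with two standard facts.

\begin{lemma}\label{lm:kempf}
Let $G$ act on an affine scheme, let $x$ be a point fixed by a torus
$R\subset G$, and let $C$ be a closed invariant subset which meets
$\overline{Gx}$. Then $\lim_{s\to0}\lambda(s)x$ exists and lies in $C$
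for some {\rm 1-PS} $\lambda$ commuting with $R$.
\end{lemma}

\begin{proof}
We may suppose $x\notin C$. By
\cite[theorem 3.4 and corollary 3.5]{ke}, the stabilizer of $x$ lies in
a parabolic subgroup, each of whose maximal tori contains a 1-PS driving
$x$ into $C$. Choose such a maximal torus through $R$.
\end{proof}

\begin{lemma}\label{lm:proper}
If $X$ has a good quotient and no point of $X$ is fixed by a non-trivial
torus of $G$, then the action is proper and the quotient is geometric.
\end{lemma}

\begin{proof}
Working locally on the quotient, we may take $X$ affine. A closed orbit
is affine, so its stabilizer is reductive by \cite{ri}, hence finite.
Every orbit closure contains a closed orbit. Thus all orbits have
dimension $\dim G$ and are closed. All points are then properly stable,
and the action on the properly stable locus is proper by
\cite[corollary 2.5]{mfk}.
\end{proof}

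The next statement will replace Kirwan's partial desingularization. The
idea of perturbing by a generic weight on $G/B$ is that of the shift
desingularization in symplectic geometry \cite{ms}. Fix an embedding
$G\subset\Sl_n$, let $G$ act on the matrices ${\rm Mat}_n$ by left
multiplication, and put
$$
F:=\mathbb P({\rm Mat}_n)\times G/B.
$$

\begin{proposition}\label{prop:lift}
Let $\pi:X\to Y$ be a good quotient.

{\rm (i)} There is an invariant open subset $\tilde X\subset X\times F$
on which $G$ acts properly, with a geometric quotient $\tilde Y$ such
that $\tilde Y\to Y$ is proper and surjective.

{\rm (ii)} There is a scheme $Y_0$ and a morphism $f_0:Y_0\to\fX$ such
that $\pi f_0$ is proper and surjective.
\end{proposition}

\begin{proof}
(i) Finitely many $T$-stable affine open sets cover $X\times F$. Hence
only finitely many non-trivial tori $R$ occur as the identity component
of the reduced $T$-stabilizer of a point. Choose a weight $\varepsilon$
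defining an ample linearized bundle $L_\varepsilon$ on $G/B$, such that
$(w\varepsilon)|_R\ne0$ for all these $R$ and all $w\in W$. Consider
$L:=\mathcal O(m)\boxtimes L_\varepsilon$ on $F$.

At a point of $F$ fixed by $R$, the weight of $R$ on $L$ is, up to sign,
of the form $(m\beta\pm w\varepsilon)|_R$, with $\beta$ a weight of
${\rm Mat}_n$. For $m\gg0$ none of these vanishes. Moreover, the
identity matrix is properly stable in $\mathbb P({\rm Mat}_n)$, so for
$m\gg0$ the points of $F$ above it are stable
\cite[proposition 2.18]{mfk}. In particular $F^{\rm ss}(L)\ne\emptyset$.

Let $\tilde X$ be the locus in $X\times F$ which is $L$-semi-stable
relative to $Y$. Its good quotient
$$
\tilde Y={\rm Proj}_Y\bigoplus_{k\ge0}
\bigl(\pi_*\mathcal O_X\otimes H^0(F,L^k)\bigr)^G
$$
is proper over $Y$, and maps onto $Y$ because
$X\times F^{\rm ss}(L)\subset\tilde X$. A torus fixing a semi-stable
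point acts trivially on the fibre of $L$ there. After conjugating it
into $T$, the choice of $L$ shows that the torus is trivial. So lemma
\ref{lm:proper} applies.

(ii) The stack $[\tilde X/G]$ has finite diagonal and is proper over
$\tilde Y$. By \cite[theorem 2.7]{ehkv} (see also
\cite[proposition 10]{eg}) it admits a finite surjective morphism from a
scheme $Y_0$.
\end{proof}


\section{Descent of Chow classes to good quotients}\label{sct:descent}

In this section $G$ is reductive, possibly disconnected, and
$\pi:X\to Y$ is a good quotient. For a scheme $Y$, the ring $A^*(Y)$
consists of the operations on rational Chow groups defined in
\cite[chapter 17]{fu}. A \emph{test variety} is a smooth
quasi-projective variety. We will use the following results.

\smallskip
(A) \cite[theorem 4.1]{dj} Given a variety $Z$ and a closed subset
$H\ne Z$, there is an \emph{alteration} $Z'\to Z$ (proper, surjective
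and generically finite) from a test variety, such that the preimage of
$H$ is a strict normal crossings divisor.

\smallskip
(B) \cite[theorems 1.8 and 2.3]{ki} For $Y'\to Y$ proper and surjective,
the following sequences, formed with the difference of the two
projections, are exact:
\begin{gather*}
A_*(Y'\times_YY')\to A_*(Y')\to A_*(Y)\to0,\\
0\to A^*(Y)\to A^*(Y')\to A^*(Y'\times_YY').
\end{gather*}
In particular, an equality in $A^*$ may be checked after an alteration.

\smallskip
(C) \cite[theorems 3 and 4]{eg} For a proper action with geometric
quotient $X\to Y$ there is an isomorphism $A_*^G(X)\cong A_*(Y)$, which
sends invariant subvarieties to non-zero multiples of their images. If
$X$ is smooth, the cap product with $[Y]$ is an isomorphism
$A^*(Y)\to A_*(Y)$.

\smallskip
An element $c$ of $A^k_G(X)=A^k(\fX)$ is, for us, a family of classes
$f^*c\in A^k(Z)$, indexed by the isomorphism classes of morphisms
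$f:Z\to\fX$ from test varieties and compatible with pull-back. If $X$ is
smooth and quasi-projective with a linearized action, evaluation on the
Borel construction identifies this with the usual equivariant Chow group
(compare \cite[propositions 4 and 19]{eg}). We have
$A^*(\fX\times\BG)=A^*(\fX)[t]$, where $t$ is the first Chern class of
the standard character of $G_m$.

\begin{definition}
A class $c\in A^*(\fX)$ is \emph{basic} if, for every test variety $D$
and every morphism $g:D\times\BG\to\fX$, the polynomial
$g^*c\in A^*(D)[t]$ is constant in $t$.
\end{definition}

For a 1-PS $\lambda$, the homomorphism $G_\lambda\times G_m\to G$,
$(g,s)\mapsto g\lambda(s)$, defines a morphism
$$
\iota_\lambda:[X^\lambda/G_\lambda]\times\BG\longrightarrow\fX.
$$

\begin{lemma}\label{lm:basic}
The class $c$ is basic if and only if
$\iota_\lambda^*c\in A^*_{G_\lambda}(X^\lambda)[t]$ is constant in $t$
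for all $\lambda\in\cX_*(T)$.
\end{lemma}

\begin{proof}
If $c$ is basic, the coefficients of the positive powers of $t$ in
$\iota_\lambda^*c$ vanish on all test varieties, so they are zero.

Conversely, a morphism $g:D\times\BG\to\fX$ consists of a $G$-torsor
$\mathcal P\to D$, an action of $G_m$ by automorphisms of this torsor,
and a $G$-equivariant, $G_m$-invariant map $\mathcal P\to X$. The action
of $G_m$ defines an equivariant map from $\mathcal P$ to the scheme of
1-PS of $G$. That scheme is a disjoint union of orbits $G/G_\lambda$
with $\lambda\in\cX_*(T)$ \cite[expos\'e XI]{sga3}, and only one orbit
is met because $D$ is connected. The fibre over $\lambda$ is a
$G_\lambda$-torsor on $D$ which maps to $X^\lambda$. Hence $g$ is the
composite of $\iota_\lambda$ with the map induced by a morphism
$D\to[X^\lambda/G_\lambda]$.
\end{proof}

\begin{theorem}\label{thm:descent}
The pull-back $\pi^*$ is an isomorphism from $A^*(Y)$ onto the subring
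of basic classes in $A^*_G(X)$.
\end{theorem}

The statement depends only on the morphism $\fX\to Y$. Embed $G$ in
$\Gl_n$. As $\Gl_n/G$ is affine, the scheme $\Gl_n\times^GX$ is affine
over $Y$. It has the same quotient stack and the same good quotient as
$X$. \emph{We therefore assume $G=\Gl_n$ for the rest of this section.}

A lift to $\fX$ of a morphism $Z\to Y$ is now a vector bundle $E$ of
rank $n$ on $Z$, together with a section of the twist of $Z\times_YX$ by
the frame bundle of $E$. This twist is affine over $Z$, which yields an
extension principle.

\smallskip
($*$) \emph{Let $Z$ be a smooth variety over $Y$, and let a lift be
given outside a closed subset $C$ of codimension at least two. Suppose
that each point of $Z$ has a neighbourhood $Z_1$ such that the bundle is
a direct sum of line bundles on $Z_1\setminus C$. Then the lift extends
to $Z$, uniquely up to unique isomorphism.}

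\smallskip\noindent
Indeed, line bundles extend across $C$, so the direct image of the
bundle is locally free. Sections of affine morphisms and isomorphisms of
vector bundles extend across $C$ by normality.

We are going to show that the pull-back of a basic class does not depend
on the lift. An isomorphism between two bundles over a dense open subset
of $Z$ is called \emph{locally diagonal} if, near each point of $Z$, the
bundles have frames in which its matrix is diagonal. The stack
$[\tilde Z/G_m]$ in the next proof is a global form of the one used for
discrete valuation rings in \cite{he,ahh}.

\begin{lemma}\label{lm:elem}
Let $Z$ be a test variety, $D\subset Z$ a smooth irreducible divisor,
and $f_1,f_2:Z\to\fX$ two morphisms. Suppose that over $Z\setminus D$
there is an isomorphism $f_1\cong f_2$ which is locally diagonal on the
underlying bundles. Then $f_1^*c=f_2^*c$ for every basic class $c$.
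\end{lemma}

\begin{proof}
We have $\pi f_1=\pi f_2$, as $Y$ is separated. Let $z$ be the canonical
section of $\mathcal O(D)$, and consider the smooth variety
$$
\tilde Z:=\bigl\{(u,v)\in\mathcal O\oplus\mathcal O(D)\mid uv=z\bigr\}
\stackrel{p}{\longrightarrow}Z,
$$
on which $G_m$ acts by $s\cdot(u,v)=(su,s^{-1}v)$. The fixed locus
$\{u=v=0\}$ is a copy of $D$, of codimension two. Its complement is the
union of $U_1:=\{u\ne0\}$ and $U_2:=\{v\ne0\}$. Each $U_i$ is a
$G_m$-torsor over $Z$, and $U_1\cap U_2=p^{-1}(Z\setminus D)$.

Glue $f_1p$ on $U_1$ to $f_2p$ on $U_2$. Locally over $Z$, the resulting
bundle is a sum of line bundles. By ($*$) the morphism extends to
$\tilde Z$, and so does its $G_m$-equivariant structure. We obtain
$\tilde f:[\tilde Z/G_m]\to\fX$, whose restriction to $U_i/G_m=Z$ is
$f_i$.

The class
$$
\gamma:=\tilde f^*c-p^*f_1^*c\in A^*_{G_m}(\tilde Z)
$$
vanishes on $U_1$. So it is the push-forward of a class
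$\alpha\in A^*_{G_m}(N)$, where $N:=\{u=0\}$. The divisor $N$ is the
total space of a line bundle on the fixed locus $D$, so restriction
gives $A^*_{G_m}(N)\cong A^*(D)[t]$. Since $N$ is cut out by the
function $u$ of weight one, its normal bundle has first Chern class $t$.
The self-intersection formula gives
$$
\gamma|_D=t\cdot\alpha|_D.
$$
The left-hand side is constant in $t$, because $c$ is basic. Hence
$\alpha=0$ and $\gamma=0$. Restricting $\gamma$ to $U_2$ proves the
lemma.
\end{proof}

\begin{lemma}\label{lm:birat}
Let $f_1,f_2:Z\to\fX$ be morphisms from a test variety which are
isomorphic over a dense open subset $U$. Then $f_1^*c=f_2^*c$ for every
basic class $c$.
\end{lemma}

\begin{proof}
Let $\varphi:E_1|_U\to E_2|_U$ be the isomorphism of the underlying
bundles. After a blow-up, $Z\setminus U$ is the support of an effective
Cartier divisor $H$, and $\varphi$ extends to $E_1\to E_2(H)$. Blow up
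the ideals of $k\times k$ minors of this map, for $1\le k\le n$, and
apply (A). We are reduced to the case where these ideals are invertible
and $Z\setminus U=D_1\cup\dots\cup D_r$ has strict normal crossings.

Then $\varphi$ is locally diagonal. Indeed, over a local ring of $Z$ one
entry $\delta$ of the matrix generates the ideal of all entries. Row and
column operations bring the matrix to the form
$\delta\cdot{\rm diag}(1,\varphi')$. The ideals of minors of $\varphi'$
are again principal and non-zero, and we conclude by induction on $n$.

For $0\le j\le r$, glue $f_1$ on $Z\setminus\bigcup_{i\le j}D_i$ to
$f_2$ on $Z\setminus\bigcup_{i>j}D_i$, along their intersection $U$. The
two open sets cover $Z$ up to codimension two, so ($*$) gives a morphism
$f^{(j)}:Z\to\fX$. We have $f^{(0)}=f_1$ and $f^{(r)}=f_2$. The
identification of $f^{(j-1)}$ with $f^{(j)}$ over $U$ extends to
$Z\setminus D_j$, by the uniqueness in ($*$). It is locally diagonal,
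since the local splittings of both bundles come from that of $\varphi$.
Now apply lemma \ref{lm:elem} $r$ times.
\end{proof}

\begin{proposition}\label{prop:key}
Let $f_1,f_2:Z\to\fX$ be morphisms from a test variety with
$\pi f_1=\pi f_2$. Then $f_1^*c=f_2^*c$ for every basic class $c$.
\end{proposition}

\begin{proof}
Let $\Omega$ be an algebraic closure of $K(Z)$, and $O$ the closed orbit
in the fibre of $\pi$ over the given point of $Y(\Omega)$. Let $f$ be
one of the $f_i$. We claim that, after an alteration, there is
$f':Z\to\fX$ with $\pi f'=\pi f$ and $f'^*c=f^*c$, whose geometric
generic point lies in $O$.

Let $\mathcal P\to Z$ be the torsor of $f$. A point of the geometric
generic fibre of $\mathcal P$ maps to some $x\in X(\Omega)$. By lemma
\ref{lm:kempf} over $\Omega$, we can choose this point and
$\lambda\in\cX_*(T)$ so that $\lim_{s\to0}\lambda(s)x\in O$. After an
alteration the chosen point is defined over $K(Z)$, and gives a rational
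section of the flag bundle $\mathcal P/P(\lambda)\to Z$. After a further
alteration this section is regular. It defines a reduction
$\mathcal P'\subset\mathcal P$ to $P(\lambda)$.

Let $X^+\subset X$ be the reduced locus of points having a limit under
$\lambda$. It is $P(\lambda)$-stable, and closed because $\pi$ is
affine. It contains the image of the generic fibre of $\mathcal P'$,
hence the image of $\mathcal P'$. The maps $(s,x)\mapsto\lambda(s)x$ and
$(s,g)\mapsto\lambda(s)g\lambda(s)^{-1}$ extend to compatible morphisms
$$
\mathbb A^1\times X^+\to X^+,\qquad
\mathbb A^1\times P(\lambda)\to P(\lambda),
$$
the second being a family of homomorphisms. They induce a morphism
$$
\mathbb A^1\times Z\to\mathbb A^1\times[X^+/P(\lambda)]\to\fX
$$
over $Y$, which equals $f$ at $s=1$. Let $f'$ be its value at $s=0$. The
claim follows from $A^*(\mathbb A^1\times Z)=A^*(Z)$.

The morphisms $f_1'$ and $f_2'$ obtained in this way are isomorphic over
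$\Omega$. After one more alteration they are isomorphic over a dense
open set, and lemma \ref{lm:birat} applies.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:descent}]
A morphism $D\times\BG\to Y$ factors through $D$, so classes pulled back
from $Y$ are basic. Take $f_0:Y_0\to\fX$ as in proposition
\ref{prop:lift}(ii). By (A) we may suppose that $Y_0$ is a disjoint
union of test varieties. By (B) the map $f_0^*\pi^*$ is injective, hence
so is $\pi^*$.

Let $c$ be basic. Choose a proper surjection $Y_1\to Y_0\times_YY_0$
from a disjoint union of test varieties. By proposition \ref{prop:key},
the two pull-backs of $f_0^*c$ agree on $Y_1$. By (B) they agree on
$Y_0\times_YY_0$, and $f_0^*c=f_0^*\pi^*b$ for some $b\in A^*(Y)$.

It remains to see that the basic class $c':=c-\pi^*b$ is zero. Let
$f:Z\to\fX$ be a morphism from a test variety. After an alteration,
there is $h:Z\to Y_0$ with $\pi f=\pi f_0h$. Proposition \ref{prop:key}
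gives $f^*c'=h^*f_0^*c'=0$.
\end{proof}


\section{The Chow ring of the quotients}\label{sct:ring}

From now on $G$ is connected and acts linearly on $\V$, possibly with
infinite kernel. We fix a character $\chi$. The semi-stable locus
$X:=\V^{\rm ss}(G,\chi)$ is the union of the non-vanishing loci of the
polynomials $\phi$ with $\phi(gx)=\chi(g)^n\phi(x)$ for some $n\ge1$.
Its good quotient is $Y:=\V\invq_\chi G$. We identify $S$ with the
$T$-equivariant Chow ring of a point and, with the notation of the
introduction, put
\begin{align*}
\cB(G,\V,\chi)&:=\{f\in S^W\mid
\Delta_\lambda\,\partial_\lambda f\in I_\lambda
\text{ for all }\lambda\in\cX_*(T)\},\\
\cJ(G,\V,\chi)&:=\{f\in S^W\mid\Delta_0f\in I_0\}.
\end{align*}

\begin{theorem}\label{thm:ring}
For every $\chi$, the set $\cB(G,\V,\chi)$ is a subring of $S^W$
containing the ideal $\cJ(G,\V,\chi)$, and
$$
A^*(Y)\cong\cB(G,\V,\chi)\big/\cJ(G,\V,\chi).
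$$
\end{theorem}

Only finitely many $\lambda$ have to be tested. Indeed,
$\Delta_\lambda$ and $I_\lambda$ depend only on the set of weights and
roots orthogonal to $\lambda$, and once this set is fixed the condition
is linear in $\lambda$. If $\lan\chi,\lambda\ran\ne0$ there is no
condition, since $\mu=\pm\lambda$ gives $I_\lambda=S$.

The first ingredient is \cite[remark 4.6]{ha}, which goes back to the
method of \cite{es}. We recall the argument.

\begin{lemma}\label{lm:equiv}
$A^*_G(X)=S^W/\cJ(G,\V,\chi)$.
\end{lemma}

\begin{proof}
For $\mu\in\cX_*(T)$, let $\E(\mu)\subset\V$ be the sum of the weight
spaces with $\lan\eta_a,\mu\ran\ge0$. Its class in $S$ is
$e_\mu:=\prod_{\lan\eta_a,\mu\ran<0}\eta_a$. By the numerical criterion
\cite[proposition 2.5]{king}, $\V\setminus X$ is the union of the sets
$G\cdot\E(\mu)$, for $\mu$ dominant and $\lan\chi,\mu\ran<0$. There are
finitely many of these, and each is the image of the proper map
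$G\times^B\E(\mu)\to\V$.

The push-forward along $G/B$ is, up to sign, the operator
$$
\wp:S\to S^W,\qquad\wp(f)=\Delta_0^{-1}\sum_{w\in W}\det(w)\,w(f)
$$
(see \cite{dem} and \cite[lemma 4.1]{ha}). By the localization sequence,
$A^*_G(X)$ is the quotient of $S^W$ by $\sum_\mu\wp(Se_\mu)$. This sum
is $\wp(I_0)$, because $\wp(Se_{w\mu})=\wp(Se_\mu)$. Finally,
$\wp(I_0)\subset\cJ(G,\V,\chi)$ since $I_0$ is $W$-stable, and the
reverse inclusion follows from $\wp(\Delta_0f)=|W|f$ for $f\in S^W$.
\end{proof}

\begin{lemma}\label{lm:fixed}
$X^\lambda=(\V^\lambda)^{\rm ss}(G_\lambda,\chi)$ for all
$\lambda\in\cX_*(T)$.
\end{lemma}

\begin{proof}
If $\lan\chi,\lambda\ran\ne0$, both sides are empty. Otherwise let $G$
act on $\mathbb A^1$ through $\chi^{-1}$. A point $x\in\V^\lambda$ is
unstable, for $G$ or for $G_\lambda$, exactly when the closure of the
corresponding orbit of $(1,x)\in\mathbb A^1\times\V$ meets
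$\{0\}\times\V$. The point $(1,x)$ is fixed by $\lambda$, so the two
conditions are equivalent by lemma \ref{lm:kempf}.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:ring}]
Let $W_\lambda$ be the Weyl group of $G_\lambda$. By lemma
\ref{lm:fixed}, and lemma \ref{lm:equiv} for the action of $G_\lambda$
on $\V^\lambda$, we have
$$
A^*_{G_\lambda}(X^\lambda)=S^{W_\lambda}/J_\lambda,\qquad
J_\lambda:=\{f\in S^{W_\lambda}\mid\Delta_\lambda f\in I_\lambda\}.
$$
The homomorphism defining $\iota_\lambda$ pulls a character $\eta$ of
$T$ back to $\eta+\lan\eta,\lambda\ran t$. So for $f\in S^W$,
$$
\iota_\lambda^*f=\sum_{k\ge0}\frac{t^k}{k!}\,\partial_\lambda^kf
\pmod{J_\lambda}.
$$
The derivation $\partial_\lambda$ commutes with $W_\lambda$, and kills
$\Delta_\lambda$ and the generators of $I_\lambda$. It therefore
preserves $J_\lambda$. Thus $\iota_\lambda^*f$ is constant in $t$ if and
only if $\partial_\lambda f\in J_\lambda$. By lemma \ref{lm:basic},
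$\cB(G,\V,\chi)$ is the preimage in $S^W$ of the ring of basic classes
in $A^*_G(X)$. We conclude by theorem \ref{thm:descent} and lemma
\ref{lm:equiv}.
\end{proof}

\begin{remark}
If all semi-stable points are properly stable, then $X^\lambda$ is empty
for $\lambda\ne0$. Hence $\cB(G,\V,\chi)=S^W$, and the theorem becomes
$A^*(Y)=S^W/\wp(I_0)$, which is \cite[theorem 4.2]{ha}. Already in this
case the formula fails with integer coefficients: for the weighted
projective plane $\mathbb P(1,1,2)$ it would give $\Z[x]/(2x^3)$, which
is non-zero in every degree.
\end{remark}


\section{The Chow groups of the quotients}\label{sct:groups}

We first compactify $Y$, in the manner of \cite[section 2]{ha}. Let
$\bar G:=G\times G_m$ act on $\V$ and on $\bar\V:=\mathbb A^1\times\V$,
where $G_m$ acts by homotheties and $G$ acts trivially on $\mathbb A^1$.
Choose finitely many homogeneous semi-invariants $\phi_i$, of weights
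$\chi^{n_i}$ with $n_i\ge1$, which generate the graded algebra of
semi-invariants of weights $\chi^n$, $n\ge0$, over $K[\V]^G$. Fix
$d\ge1$ with $dn_i>\deg\phi_i$ for all $i$, and put
$$
\bar\chi(g,s):=\chi(g)s^d,\qquad
\bar Y:=\bar\V\invq_{\bar\chi}\bar G,\qquad
Y_\infty:=\V\invq_{\bar\chi}\bar G.
$$
Both quotients are projective. Since $\V$ is an equivariant retract of
$\bar\V$, the scheme $Y_\infty$ is closed in $\bar Y$.

Let $a$ be the coordinate on $\mathbb A^1$. The $\bar\chi$-semi-stable
points with $a\ne0$ form the set $\{a\ne0\}\times X$. This is the union
of the non-vanishing loci of the semi-invariants
$a^{dn_i-\deg\phi_i}\phi_i$. It is therefore saturated, and its quotient
is $Y$. We conclude that $Y=\bar Y\setminus Y_\infty$.

\begin{theorem}\label{thm:groups}
{\rm (i)} If $Y$ is projective, then $(c,\alpha)\mapsto\deg(c\cap\alpha)$
is a perfect pairing between the finite dimensional spaces $A^k(Y)$ and
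$A_k(Y)$.

{\rm (ii)} In general, $A_k(Y)$ is dual to the part of degree $k$ of
$$
\bigl(\cB(\bar G,\bar\V,\bar\chi)\cap\cJ(\bar G,\V,\bar\chi)\bigr)
\big/\cJ(\bar G,\bar\V,\bar\chi).
$$
\end{theorem}

The proof uses the Chow--K\"unneth generation property of \cite{bs,cl}.
We say that a scheme $Z$ with an action of a linear algebraic group
$\Gamma$ is \emph{K\"unneth generated} if
$$
A_*^\Gamma(Z)\otimes A_*(Z')\longrightarrow A_*^\Gamma(Z\times Z')
$$
is surjective for every scheme $Z'$ with trivial action. When no group
is mentioned, $\Gamma$ is trivial.

\begin{lemma}\label{lm:kg}
{\rm (i)} K\"unneth generation passes to invariant open subsets, to the
target of a proper equivariant surjection, and from the pieces of a
finite invariant stratification to their union.

{\rm (ii)} For $H\subset\Gamma$, it passes from the $H$-scheme $Z$ to
the $\Gamma$-scheme $\Gamma\times^HZ$. It holds for a connected group if
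it holds for a maximal torus.

{\rm (iii)} It holds for every representation of a torus.
\end{lemma}

\begin{proof}
Part (i) follows from the localization sequence and from the
surjectivity of the push-forward along proper surjections. For (ii),
the groups $A_*^\Gamma(\Gamma\times^HZ)$ and $A_*^H(Z)$ agree up to a
shift of degrees, also after multiplying $Z$ by $Z'$. The same is true
of the equivariant groups for a Borel subgroup $B'\subset\Gamma$ and for
its maximal torus, and $\Gamma\times^{B'}Z\to Z$ is a proper surjection.
Part (iii) follows from homotopy invariance and the projective bundle
formula.
\end{proof}

\begin{proposition}\label{prop:kg}
Let $\tilde Y\to Y$ be as in proposition \ref{prop:lift}. Then
$\tilde Y\times_Y\tilde Y$ is K\"unneth generated, and hence so are
$\tilde Y$ and $Y$.
\end{proposition}

\begin{proof}
The group $G^2$ acts properly on the open subset
$\tilde X\times_Y\tilde X$ of
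$$
\Sigma:=(X\times_YX)\times F^2.
$$
The quotient maps to $\tilde Y\times_Y\tilde Y$ by a finite universal
homeomorphism, and such a map does not change rational Chow groups. By
(C), it suffices to show that the $G^2$-scheme $\Sigma$ is K\"unneth
generated. We proceed in three steps.

\emph{Step 1: a stratification of $Y$.} Let $\cR$ be the finite set of
identity components of reduced $T$-stabilizers of points of $X$. The
character $\chi$ is trivial on each $R\in\cR$. Call
$\lambda\in\cX_*(R)$ \emph{generic} if every weight or root orthogonal
to $\lambda$ is trivial on $R$. Then $\V^\lambda=\V^R$, and $G_\lambda$
is the centralizer $L_R$ of $R$.

For generic $\lambda$ and $x\in\E(\lambda)$, put
$x_0:=\lim_{s\to0}\lambda(s)x\in\V^R$. Semi-invariants of weight
$\chi^n$ take the same value at $x$ and $x_0$. So $x\in X$ if and only
if $x_0\in X$, and in that case $\pi(x)=\pi(x_0)$. It follows that
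$\pi(X^R)=\pi(X\cap G\cdot\E(\lambda))$ is closed. Define
$$
Y_{\ge r}:=\bigcup_{R\in\cR,\ \dim R\ge r}\pi(X^R),\qquad
X_r:=\pi^{-1}(Y_{\ge r}\setminus Y_{\ge r+1}).
$$
The closed set $Y_{\ge r}$ is the image of the set of points fixed by
some $r$-dimensional torus of $G$. It is enough to treat each stratum
$\Sigma_r:=(X_r\times_YX_r)\times F^2$.

\emph{Step 2: proper maps to the strata.} Let $R\in\cR$ have dimension
$r$. The set $U:=\V^R\cap X_r$ is open in $\V^R$ and affine over
$Y\setminus Y_{\ge r+1}$, so it has a good quotient by
$\bar L:=L_R/R$. None of its points is fixed by a non-trivial torus of
$\bar L$. By lemma \ref{lm:proper}, the diagonal of $[U/\bar L]$ is
proper.

For generic $\lambda\in\cX_*(R)$, the set
$$
E_\lambda:=\E(\lambda)\cap X_r=\{x\in\E(\lambda)\mid x_0\in U\}
$$
is closed in $X_r$ and $P(\lambda)$-stable. Hence
$[E_\lambda/P(\lambda)]\to[X_r/G]$ is representable and proper. The map
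$x\mapsto x_0$ is equivariant for the surjection $P(\lambda)\to\bar L$.
Given a second generic $\mu\in\cX_*(R)$, put
$$
M:=E_\lambda\times_UE_\mu,\qquad H:=P(\lambda)\times_{\bar L}P(\mu).
$$
The morphism
$[M/H]\to[E_\lambda/P(\lambda)]\times[E_\mu/P(\mu)]$ is a base change of
the diagonal of $[U/\bar L]$. We thus obtain a proper equivariant map
\begin{equation}\label{eq:cover}
G^2\times^H(M\times F^2)\longrightarrow\Sigma_r.
\end{equation}
Only finitely many different maps arise in this way.

The group $H$ is connected, with maximal torus $T\times_{T/R}T$, and $M$
is open in a representation of $H$. The variety $F^2$ has a paving by
$T^2$-stable cells, each isomorphic to a representation of $T^2$. By
lemma \ref{lm:kg}, the source of \eqref{eq:cover} is K\"unneth
generated.

\emph{Step 3: the maps \eqref{eq:cover} cover $\Sigma_r$.} Let
$x,x'\in X_r$ lie in the same fibre of $\pi$, and let $O$ be the closed
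orbit in this fibre. Some point of the fibre is fixed by a torus of
dimension $r$. By lemma \ref{lm:kempf}, so is some point of $O$. No
torus of larger dimension fixes a point of the fibre. Hence there is
$o\in O$ whose stabilizer has a maximal torus $R\in\cR$ of dimension
$r$.

After translating $x$ by $G$, some 1-PS $\lambda$ drives $x$ to $o$.
This 1-PS fixes $o$. Translating again by the stabilizer of $o$, we may
suppose $\lambda\in\cX_*(R)$. The weights occurring in $x-o$ are
strictly positive on $\lambda$. They remain so if we replace $\lambda$
by a generic element of $\cX_*(R)$ on a nearby ray. In the same way, a
translate of $x'$ is driven to $o$ by a generic $\mu\in\cX_*(R)$. So the
$G^2$-orbit of $(x,x')$ meets $M$. Lemma \ref{lm:kg}(i) completes the
proof.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:groups}]
(i) We start with the graph argument of \cite{fmss}. Let $Z$ be proper
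and K\"unneth generated, and $f:Z'\to Z$ a morphism from a variety.
Write the class of the graph of $f$ in $Z\times Z'$ as
$\sum_i\alpha_i\times\beta_i$. Then for all $c\in A^*(Z)$,
\begin{equation}\label{eq:graph}
f^*c\cap[Z']=\sum_i\deg(c\cap\alpha_i)\,\beta_i.
\end{equation}
Consequently $A^k(Z)\to A_k(Z)^\vee$ is injective.

By proposition \ref{prop:kg}, this applies to $\tilde Y$ and to
$\tilde Y\times_Y\tilde Y$. Since $\tilde X$ is smooth,
$A^*(\tilde Y)\cong A_*(\tilde Y)$ by (C). This space is finite
dimensional, by \eqref{eq:graph} for the identity of $\tilde Y$. So the
injection $A^*(\tilde Y)\to A_*(\tilde Y)^\vee$ is bijective. By (B) we
have a commutative diagram with exact rows
$$
\begin{array}{ccccccc}
0&\to&A^k(Y)&\to&A^k(\tilde Y)&\to&A^k(\tilde Y\times_Y\tilde Y)\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&A_k(Y)^\vee&\to&A_k(\tilde Y)^\vee&\to&
A_k(\tilde Y\times_Y\tilde Y)^\vee.
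\end{array}
$$
The middle arrow is bijective and the right one is injective. Hence the
left one is bijective.

(ii) The space $A_k(Y)$ is the cokernel of
$A_k(Y_\infty)\to A_k(\bar Y)$. By (i) it is dual to the kernel of
$A^k(\bar Y)\to A^k(Y_\infty)$. In the presentations of theorem
\ref{thm:ring}, this restriction map is induced by the identity on
polynomials.
\end{proof}

\begin{corollary}
The graded ring $A^*(\V\invq_\chi G)$ and the dimensions of the spaces
$A_k(\V\invq_\chi G)$ depend only on the root datum of $G$, the weights
of $\V$ with their multiplicities, and $\chi$. For a representation of a
split reductive group scheme over $\Z$, they are the same in all
characteristics.
\end{corollary}

\begin{proof}
The formulas of theorems \ref{thm:ring} and \ref{thm:groups} involve
only these data and $d$. To compare two actions, take $d$ large enough
for both.
\end{proof}


\section{The cycle map of the quotients}\label{sct:cycle}

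Here $K=\C$, and homology has rational coefficients. We write
$W_\bullet$ for Deligne's weight filtration \cite{de}. The weights of
the Borel--Moore homology group $H^{\rm BM}_j(Z)$ are at least $-j$, and
we denote its lowest weight part by
$$
L_j(Z):=W_{-j}H_j^{\rm BM}(Z).
$$

\begin{theorem}\label{thm:cycle}
Let $\chi$ be any character, and $Y=\V\invq_\chi G$.

{\rm (i)} The cycle map $\cl:A_k(Y)\to L_{2k}(Y)$ is bijective, and
$L_j(Y)=0$ for odd $j$.

{\rm (ii)} If $Y$ is projective, there is a ring isomorphism, doubling
the degrees,
$$
A^*(Y)\cong\bigoplus_jH^j(Y)\big/W_{j-1}H^j(Y).
$$
\end{theorem}

\begin{proof}
For a surjection $Z'\to Z$ of proper schemes, the sequence
\begin{equation}\label{eq:weights}
L_j(Z'\times_ZZ')\to L_j(Z')\to L_j(Z)\to0
\end{equation}
is exact. Indeed, the descent spectral sequence of the \v Cech nerve is
compatible with mixed Hodge structures \cite[5.3.5 and 8.3.5]{de}, and
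the homology of a proper scheme in degree less than $j$ has no part of
weight $-j$ \cite[8.2.4]{de}.

Suppose moreover that $Z$ is K\"unneth generated, and take $Z'$ smooth
and projective. The graph of $Z'\to Z$ decomposes as
$\sum\alpha_i\times\beta_i$, so the image of $H_*(Z')\to H_*(Z)$ is
spanned by combinations of the classes $\cl(\alpha_i)$. By
\eqref{eq:weights}, $A_*(Z)\to\bigoplus_jL_j(Z)$ is surjective.

Let now $Y$ be projective. The preceding remark applies to $\tilde Y$
and $\tilde Y\times_Y\tilde Y$. On the compact orbifold $\tilde Y$, the
cycle map is a ring homomorphism, and the intersection pairing on
$A_*(\tilde Y)$ is perfect by the proof of theorem \ref{thm:groups}. So
the cycle map of $\tilde Y$ is also injective. Comparing the first
sequence of (B) with \eqref{eq:weights} proves (i) for $Y$.

The two rings in (ii) are subrings of
$A^*(\tilde Y)\cong H^*(\tilde Y)$. They are the annihilators of the
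kernels of $A_*(\tilde Y)\to A_*(Y)$ and of
$H_*(\tilde Y)\to H_*(Y)$, by theorem \ref{thm:groups}(i) and by
\eqref{eq:weights} respectively. These kernels correspond by (i), which
proves (ii).

For arbitrary $Y$, the long exact sequence of Borel--Moore homology
gives the exact sequence
$L_j(Y_\infty)\to L_j(\bar Y)\to L_j(Y)\to0$. Comparing it with the
localization sequence of Chow groups reduces (i) to the projective case.
\end{proof}

\begin{remark}
Under the hypotheses of \cite[theorem 5.1]{ha}, $Y$ is a projective
orbifold and its cohomology is pure, so (ii) gives
$A^*(Y)\cong H^*(Y)$. In general the weights cannot be ignored. The
projective toric threefold whose moment polytope is the octahedron has
Euler characteristic $6$, and its class group has rank $5$. By (i) its
even Betti numbers add up to at least $8$, so it has odd cohomology.
\end{remark}


\section{Two examples}

\begin{example}
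Let $G=\Sl_2\times G_m$ act on the binary forms of degree $2m$, $m\ge2$.
We have $S=\Q[h,x]$ and $S^W=\Q[h,x^2]$, and the weights are $h+jx$ with
$|j|\le m$. Take $\chi=h$, and put
$$
e_\pm:=\prod_{j=1}^m(h\pm jx),\qquad
\mathfrak a:=\bigl\lan e_++e_-,\ (e_+-e_-)/x\bigr\ran\subset\Q[h,x^2].
$$
Then $I_0=\lan he_+,he_-\ran$, so $\cJ=h\mathfrak a$. For $\lambda\ne0$
orthogonal to $\chi$, we have $\Delta_\lambda=1$ and
$I_\lambda=\lan h\ran$. Hence $\cB=\Q\oplus h\,\Q[h,x^2]$, and
$$
A^*(Y)=\bigl(\Q\oplus h\,\Q[h,x^2]\bigr)\big/h\mathfrak a.
$$
The two generators of $\mathfrak a$ have no common zero except the
origin. Therefore
$$
\sum_k\dim A^k(Y)\,q^k=\sum_k\dim A_k(Y)\,q^k
=1+q\,\frac{(1-q^{m-1})(1-q^m)}{(1-q)(1-q^2)}.
$$
For quartics and sextics all ranks are one, as they must be for the
classical quotients $\mathbb P^1$ and $\mathbb P(1,2,3,5)$. For octics
the ranks are $1,1,1,2,1,1$, so Poincar\'e duality fails.
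\end{example}

\begin{example}
Let $G=\Sl_2$ act by conjugation on $n$-tuples of traceless $2\times2$
matrices, $n\ge2$, and let $\chi$ be trivial, so that $Y$ is affine. We
may take $d=1$. The weights of $\bar G$ on $\V$ are $h$ and $h\pm x$,
each with multiplicity $n$. Define $\mathfrak a$ as above, now with
$e_\pm:=(h\pm x)^n$. Then
\begin{gather*}
\cJ(\bar G,\V,\bar\chi)=h^n\mathfrak a,\qquad
\cJ(\bar G,\bar\V,\bar\chi)=h^{n+1}\mathfrak a,\\
\cB(\bar G,\bar\V,\bar\chi)=\Q[h]+h^{n+1}\Q[h,x^2].
\end{gather*}
By theorem \ref{thm:groups}(ii), $A_k(Y)$ is dual to the part of degree
$k-n-1$ of the annihilator of $h$ in $C:=\Q[h,x^2]/\mathfrak a$. The
ring $C$ is a complete intersection with socle in degree $2n-4$, so this
annihilator is dual to $C/hC=\Q[x^2]/(x^{2\lfloor n/2\rfloor})$. It
follows that $A_k(Y)\cong\Q$ for $k=3n-3-2i$ with
$0\le i<\lfloor n/2\rfloor$, and that all other Chow groups of $Y$
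vanish.
\end{example}


\end{document}
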